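# The isomorphism problem for smooth Gizatullin surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flenner, Kaliman and Zaidenberg determined which zigzags bound a smooth affine ℂ\*-surface. For every zigzag we classify up to isomorphism all smooth affine surfaces that it bounds, and we determine which of them admit a ℂ\*-action. General surfaces have a closed-form complete invariant. Exceptional surfaces also exist, in families of arbitrarily large dimension, and a finite algebraic criterion decides isomorphism for them too.

## 1. Introduction

We work over $\mathbb C$. A smooth affine surface $V$ is *Gizatullin* if it can be completed by a chain of smooth rational curves. We exclude $\mathbb A^2$ and $\mathbb A^1\times\mathbb C^*$ throughout. Then $V$ has a *standard completion* $X$. This is a smooth completion whose boundary $D=C_{-1}+C_0+\dots+C_n$ is a chain with self-intersections
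$$0,\,0,\,-a_1,\dots,-a_n,\qquad n\ge1,\quad a_i\ge2.$$
We call $a=(a_1,\dots,a_n)$ the *zigzag*. The pencil $|C_{-1}|$ has one reducible fibre, whose components outside $D$ are the *feathers*. If all feathers are $(-1)$-curves, $X$ is a *$(-1)$-completion*.

### Previous results

- [FKZ1, Theorem 4.4] lists the zigzags that bound some smooth ℂ\*-surface.
- [FKZ2, FKZ3] classify ℂ\*-actions on smooth affine surfaces up to conjugation. The principal result of [FKZ3] extends the Danilov–Gizatullin theorem [DG]. It says that a *special* surface, whose zigzag has the form $(2,\dots,2,b,2,\dots,2)$, is determined by its zigzag and its *configuration invariant*. This invariant records the points of each $C_i$ at which feathers are created, modulo a separate automorphism of each $C_i$.
- The isomorphism problem is also solved for $n\le2$; see [BD1, BD2].
- For arbitrary zigzags, [FKZ4] gives the classification up to deformation. Kovalenko [K2] studies automorphisms under the hypothesis that a $(-1)$-completion exists.

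To my knowledge, no classification up to isomorphism was known for arbitrary zigzags, even under that hypothesis.

### The data

Let $\Delta$ be a triangulation by diagonals of a polygon with consecutive vertices $*,1,\dots,n$. For $n=1$ it is a single edge. Let $k_i$ be the number of triangles at $i$. These numbers determine $\Delta$, as one sees by removing vertices with $k_i=1$ successively. A *type* is a pair $(a,\Delta)$ with $d_i:=a_i-k_i\ge0$ for all $i$.

The vertex $i$ is *outer* if a side or diagonal of $\Delta$ joins it to $*$, and *inner* otherwise. Let $m+1$ be the number of outer vertices. For outer $i$ write $k_i=l_i+r_i$, where $l_i$ and $r_i$ count the triangles at $i$ in the polygons $(*,1,\dots,i)$ and $(*,i,\dots,n)$.

A *configuration* $Q=(Q_1,\dots,Q_n)$ consists of monic squarefree polynomials with $\deg Q_i=d_i$, and with $Q_i(0)\ne0$ for inner $i$. Note that $(\Delta,Q)$ determines $a$.

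A *marking* $\mu\in\mathbb C^{2m}$ consists of numbers $\alpha_i$ for outer $i>1$ and $\beta_i$ for outer $i<n$. All other $\alpha_i,\beta_i$ are set to $0$. The marking is *admissible* if there are no outer $i<j$ with
$$Q_i(\beta_i)=Q_j(\alpha_j)=0\quad\text{and}\quad \alpha_h=\beta_h\ \text{ for all } i<h<j.$$
Admissible markings form a dense open set $M=M(\Delta,Q)\subset\mathbb C^{2m}$. Put
$$P_i(z)=\begin{cases}(z-\alpha_i)^{l_i}(z-\beta_i)^{r_i}Q_i(z)& i\text{ outer},\\ z^{k_i}Q_i(z)& i\text{ inner}.\end{cases}\tag{1}$$
Define $z_2,\dots,z_{n+1}\in\mathbb C(z_0,z_1)$ by
$$(z_{i-1}-\beta_{i-1})(z_{i+1}-\alpha_{i+1})=P_i(z_i),\qquad 1\le i\le n.\tag{2}$$
Let $V(\Delta,Q,\mu)$ be the spectrum of the normalization of $\mathbb C[z_0,\dots,z_{n+1}]$.

Two operations on data clearly preserve this surface. The *reversal* exchanges $i$ with $n+1-i$ and $\alpha$ with $\beta$. A *coordinate change* applies $z\mapsto\lambda_iz+c_i$ to the roots of $Q_i$ and to the marking at $i$. Here $\lambda_0,\dots,\lambda_{n+1}\in\mathbb C^*$ and
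$$\lambda_{i-1}\lambda_{i+1}=\lambda_i^{a_i}\quad(1\le i\le n),\qquad c_i=0\text{ unless $i$ is outer}.\tag{3}$$

In §5 we give an explicit recursion for two polynomial actions of $\mathbb G_a^m$ on $M$. Their elements are the *left moves*, which change only $\alpha$, and the *right moves*, which change only $\beta$.

### New results

**Theorem A.**

1. The smooth Gizatullin surfaces with zigzag $a$ are exactly the surfaces $V(\Delta,Q,\mu)$, where $(a,\Delta)$ is a type and $\mu$ is admissible.
2. Two such surfaces are isomorphic if and only if, after a coordinate change and possibly a reversal, they have the same $(\Delta,Q)$ and their markings are connected by moves. At most $4m+1$ moves are needed.
3. The markings for which $V(\Delta,Q,\mu)$ has a $(-1)$-completion form a single orbit under the moves, and this orbit is dense and open in $M$.

By (2) and (3), surfaces with a $(-1)$-completion are classified exactly by $(\Delta,Q)$, modulo coordinate changes and reversal. They have the normal form
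$$z_{i-1}z_{i+1}=z_i^{k_i}Q_i(z_i),\qquad Q_i(0)\ne0.$$
For arbitrary smooth Gizatullin surfaces, part (2) reduces isomorphism to the solvability of finite systems of polynomial equations. It is therefore decidable for data with algebraic coefficients.

The relations (3) make our invariant strictly finer than the configuration invariant. For example, take $a=(3,4,3)$ and $k=(1,2,1)$. The configuration invariant is then constant. The surfaces with a $(-1)$-completion, however, are classified by
$$\operatorname{disc}(Q_1)\operatorname{disc}(Q_3)/\operatorname{disc}(Q_2)^4\in\mathbb C^*.$$

The next theorem refines [FKZ1, Theorem 4.4] from zigzags to individual surfaces. Its proof uses [FKZ3] for special surfaces.

**Theorem B.** For admissible $\mu$, the surface $V(\Delta,Q,\mu)$ has a nontrivial ℂ\*-action if and only if some $s\in\{1,\dots,n\}$ satisfies all of the following:

- $d_i=0$ for $i\notin\{1,s,n\}$;
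- $d_i\le1$ for $i\in\{1,n\}\setminus\{s\}$;
- $d_1d_n=0$ if $s$ is inner.

Moreover, *all* smooth surfaces with zigzag $a$ have such an action if and only if $a=(2^\sigma,b,2^\tau)$, where neither $\sigma$ nor $\tau$ lies in $[2,b-2]$. Exponents here denote repetition.

The markings cannot be dropped from Theorem A.

**Theorem C.** For each $q\ge6$, the zigzag $(2,3^{q-1},2,3^{q-1},2)$ bounds a $(2q-5)$-dimensional family of smooth Gizatullin surfaces having no $(-1)$-completion. All members have the same $(\Delta,Q)$, and each isomorphism class occurs only finitely often in the family.

### Results used

**(F1)** A Gizatullin ℂ\*-surface has an equivariant standard completion [FKZ1, Theorem 2.9(b)].

**(F2)** Any two standard completions of $V$ are connected by a finite sequence of standard completions in which each step is either a reversion (§2) or an isomorphism outside $C_{-1}$. See [FKZ3, Proposition 2.3.3], and also [BD1, Theorem 3.0.2] and [K1, Corollary 3.3].

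**(F3)** Every special surface has a ℂ\*-action [FKZ3, §1]. In our notation, *special* means that $n\ge2$, all vertices are outer, and $a_i=2$ for all but at most one $i$. This fact is used only in Theorem B.

The fibrations in §2 are the correspondence fibrations of [FKZ3]. Proposition 3(b) is a form of that paper's matching principle, and the use of shifts to move boundary points also comes from there. Triangulations and equations like (2) occur in the deformation theory of cyclic quotient singularities [Ch, St].

## 2. Coordinates attached to a standard completion

Starting from $X_0=X$ and $B_1=C_{-1}$, we construct completions $X_i$ of $V$, for $0\le i\le n$. The boundary of $X_i$ is
$$B_1,\dots,B_i,\ B_{i+1},\ C_i,\ C_{i+1},\dots,C_n,$$
with weights $-a_1,\dots,-a_i,0,0,-a_{i+1},\dots,-a_n$.

To pass from $X_{i-1}$ to $X_i$, repeat the following $a_i$ times: blow up the intersection of $B_i$ with the $0$-curve on its right, and contract that $0$-curve. Thus $X_{i-1}\setminus C_{i-1}=X_i\setminus B_{i+1}$. Read backwards, $X_n$ is a standard completion, the *reversion* of $X$. Starting from $X_n$ gives the same sequence in reverse order.

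The two $0$-curves on $X_i$ define a birational morphism
$$\phi_i=(z_i,z_{i+1}):X_i\to\mathbb P^1\times\mathbb P^1,$$
which is an isomorphism near these curves. Here $z_i$ has polar divisor $B_{i+1}$ and $z_{i+1}$ has polar divisor $C_i$. The same function $z_i$ serves on $X_{i-1}$ and on $X_i$. It is regular on $V$ and unique up to an affine substitution.

For $i<n$, the function $z_i$ has a constant value $\beta_i$ on $C_{i+1}\cup\dots\cup C_n$. For $i>1$, it has a constant value $\alpha_i$ on $B_1\cup\dots\cup B_{i-1}$. Put
$$u_i=z_i-\beta_i,\qquad w_i=z_i-\alpha_i,\qquad p_i=C_{i-1}\cap C_i,\qquad C_i^\circ=C_i\setminus\{p_i\}.$$
The construction gives the following facts on $X$.

> **(L)** The function $z_i$ maps $C_i^\circ$ isomorphically onto $\mathbb A^1$. The function $1/z_{i+1}$ is a local equation of $C_i$ at every point of $C_i^\circ$. For $i\ge1$, the function $u_{i-1}$ is a local equation of $C_i$ at $p_i$.

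**Lemma 1.** The map $(z_0,\dots,z_{n+1}):V\to\mathbb A^{n+2}$ is finite. For $1\le i\le n$ we have $u_{i-1}w_{i+1}=P_i(z_i)$, with $P_i$ a polynomial of degree $a_i$. The zero divisor of $P_i(z_i)$ on $C_i$ is $(\operatorname{div}_0u_{i-1}-C_i)|_{C_i}$, computed on $X_{i-1}$.

*Proof.* The function $z_0$ tends to infinity near $C_{-1}$, and $z_{i+1}$ does so near each point of $C_i^\circ$. So the map is proper, and hence finite.

On a general fibre of $z_i$, the function $u_{i-1}$ has a single simple pole, on $B_i$, and a single simple zero, on $C_i$. The opposite holds for $w_{i+1}$. Their product is therefore a rational function of $z_i$.

Every fibre of $z_i$ over $\mathbb A^1$ meets $V$. Otherwise it would join $B_i$ to $C_i$ and create a cycle in the boundary. Since the product is regular on $V$, it is a polynomial in $z_i$.

The description of the zero divisor follows from (L). Its degree is $-C_i^2=a_i$. ∎

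Rescaling $z_2,z_3,\dots$ successively makes all $P_i$ monic. We then call $(z_i)$ a *coordinate system* of $X$, and we always take $\beta_0=\alpha_{n+1}=0$. Two coordinate systems of $X$ differ by $z_i\mapsto\lambda_iz_i+c_i$, with $\lambda_{i-1}\lambda_{i+1}=\lambda_i^{a_i}$.

Suppose that a standard completion $X'$ agrees with $X$ outside $C_{-1}$. Then $z_0'$ is a multiple of $z_0$. The function $z_1'$ descends to $\mathbb A^1\times\mathbb P^1$ with a simple pole at infinity, so $z_1'=c(z_0)z_1+f(z_0)$ for polynomials $c,f$. By symmetry $c$ is constant. After adjusting the coordinates of $X'$, we have
$$z_0'=z_0,\qquad z_1'=z_1+f(z_0),\qquad f(0)=0.$$
Conversely, every such $f$ occurs: complete $X\setminus C_{-1}$ over $z_0=\infty$ using $(z_0',z_1')$. We call $X'$ the *shift* of $X$ by $f$.

**Lemma 2.** For a shift, $z_i'-z_i$ is constant on $C_i$ for all $0\le i\le n$.

*Proof.* By (L), we have $z_i'=\lambda_iz_i+c_i$ on $C_i$, and $\lambda_0=\lambda_1=1$. For $1\le i<n$, restrict the identity
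$$\frac{u_{i-1}'}{u_{i-1}}\cdot\frac{w_{i+1}'}{w_{i+1}}=\frac{P_i'(z_i')}{P_i(z_i)}$$
to $C_i$.

The second factor is a unit along $C_i^\circ\cong\mathbb A^1$, so it is constant there. Evaluating it at $p_{i+1}$ along $C_{i+1}$ shows that the constant is $\lambda_{i+1}$.

The first factor is a unit at $p_i$. Evaluating along $C_{i-1}$ shows that its value there is $\lambda_{i-1}$.

The right side, restricted to $C_i$, has value $\lambda_i^{a_i}$ at $p_i$. Hence $\lambda_{i-1}\lambda_{i+1}=\lambda_i^{a_i}$, and all $\lambda_i$ equal $1$. ∎

## 3. The datum of a completion

Factor $\phi_0$ into blowups. We say that an exceptional curve is *born on* $C$ if the centre creating it lies on $C$.

Since $V$ is affine, every exceptional curve meets $D$. So all of them lie in the fibre $z_0=0$, whose dual graph is a tree in which the feathers are leaves. Valencies do not decrease under blowups. Consequently:

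- Each feather is born on a single $C_i$, at a point lying on no other component of the fibre at that stage. We call this point its *base point*. Different feathers born on $C_i$ have different base points, all different from $p_i$.
- At every stage the boundary curves in the fibre form a chain starting with $C_1$. A new boundary curve is born either at a node of this chain, or at a point of its last curve, thereby extending the chain. The latter point may lie on a feather.

Start with the edge $[*,1]$. When $C_j$ extends a chain ending in $C_i$, glue on the triangle $(*,i,j)$. When $C_h$ is born at $C_i\cap C_j$, glue on $(i,h,j)$. This gives a triangulation $\Delta$.

Let $Q_i$ be the monic polynomial whose roots are the values of $z_i$ at the base points on $C_i$. Counting centres on $C_i$ gives $a_i=k_i+\deg Q_i$.

If a later centre lies on a feather born on $C_i$, the first such centre is its intersection with $C_i$, and this blowup extends the chain. This happens exactly when the base point is $p_{i+1}$. Hence $Q_i(\beta_i)\neq0$ for inner $i$, and
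$$X\text{ is a $(-1)$-completion}\iff Q_i(\beta_i)\ne0\text{ for all outer }i<n.\tag{4}$$

**Proposition 3.**

(a) For inner $i$ we have $\alpha_i=\beta_i$. After translating these values to $0$, the polynomials $P_i$ are given by (1).

(b) The datum $(\Delta,Q,\mu)$ of the reversion, with the reversed coordinate system, is the reversal of the datum of $X$.

*Proof.* Consider a birational morphism of smooth surfaces. The *exceptional divisor* of a contracted curve $E$ is its total transform from the moment of its birth. For $\phi_0$ we denote it by $\hat E$. For $j\ge1$, the number $\hat E\cdot C_j$ is $-1$ if $E=C_j$, is $1$ if $E$ is born on $C_j$, and is $0$ otherwise.

The exceptional divisors form an orthogonal basis of the lattice spanned by the contracted curves. They satisfy $e^2=K\cdot e=-1$, and so they are the only elements of that lattice with this property.

For $1\le i\le n$ put
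$$W_i=X\setminus(C_{-1}\cup\dots\cup C_{i-1})=X_{i-1}\setminus(B_1\cup\dots\cup B_i\cup C_{i-1}).$$
Complete curves in $W_i$ are contracted by both $\phi_0$ and $\phi_{i-1}$. Therefore these two morphisms have the same exceptional divisors supported in $W_i$: they are the effective divisors with complete support in $W_i$ and $e^2=K\cdot e=-1$. We also note two facts.

(i) If $E$ is born on $C_i$ at a point other than $p_i$, then $\hat E\subset W_i$.

(ii) An exceptional divisor $e$ of $\phi_{i-1}$ lies in $W_i$ if $i=1$ or $z_i(e)\ne\alpha_i$.

*Proof of (a).* Suppose $1<i<n$ and $\alpha_i\ne\beta_i$. For $j>i$, the exceptional divisor of $C_j$ under $\phi_{i-1}$ lies in $W_i$ by (ii). So it equals $\hat C_j$. Thus no $C_j$ with $j>i$ is born on a $C_h$ with $h<i$. If $i$ were inner, the two consecutive outer vertices surrounding it would contradict this. This proves the first assertion.

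On $X_{i-1}$, the curve $C_i$ is the proper transform of the line $u_{i-1}=0$. Hence $\operatorname{div}_0u_{i-1}-C_i$ is the sum of the exceptional divisors $e$ of $\phi_{i-1}$ with $e\cdot C_i=1$. By Lemma 1,
$$P_i(z)=\prod_e\,(z-z_i(e)).$$

By (i), the divisors in this product that lie in $W_i$ are exactly the $\hat F$, for feathers $F$ born on $C_i$, and the $\hat C_j$, for curves $C_j$ with $j>i$ born on $C_i$. The former contribute $Q_i$. Each of the latter contributes $z-\beta_i$, and for outer $i$ there are $r_i$ of them. By (ii), every remaining factor is $z-\alpha_i$. Comparing degrees gives (1).

*Proof of (b).* The divisors $\hat F$, for feathers born on $C_i$, are exactly the effective divisors $e$ with complete support in $W_i$ such that
$$e^2=K\cdot e=-1,\qquad e\cdot C_i=1,\qquad e\cdot C_j=0\quad(j>i).$$
For such an $e$, let $\rho=z_i(e)$. On $X_{i-1}$ put $e^\vee=z_i^*(\rho)-e$. This divisor is effective, since $e$ is an exceptional divisor over a point of the line $z_i=\rho$. It satisfies
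$$(e^\vee)^2=K\cdot e^\vee=-1,\quad e^\vee\cdot B_i=1,\quad e^\vee\cdot B_j=0\ (j<i),\quad e^\vee\cdot C_j=0\ (j\ge i).$$
The curve $C_i$ is not a component of $e^\vee$. The last equalities then show, successively, that $e^\vee$ is disjoint from $C_i,C_{i+1},\dots,C_n$.

So $e^\vee$ satisfies the corresponding characterization on the reversion, for the curve $B_i$. The construction is symmetric and preserves $\rho$. Hence both completions have the same $Q_i$ and the same $k_i$, and these determine $\Delta$. ∎

## 4. Realizing the data

Take any $(\Delta,Q,\mu)$ and define the $z_i$ by (2). For outer $i$ put
$$x_i=u_{i-1}/w_i^{l_i},$$
so that $x_1=z_0$.

We blow up $\mathbb P^1\times\mathbb P^1$, starting with $C_{-1}=\{z_0=\infty\}$, $C_0=\{z_1=\infty\}$ and $C_1=\{z_0=0\}$. We proceed by induction over the outer vertices. The inductive assumption is that $(x_i,z_i)$ are *coordinates along* $C_i^\circ$. This means that $x_i$ is a local equation at each point of $C_i^\circ$, and that $z_i$ is regular there and identifies $C_i^\circ$ with $\mathbb A^1$.

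First blow up the roots of $Q_i(z_i)$ on $C_i$. If $i=n$, stop. Otherwise let $j$ be the next outer vertex, and put
$$\xi=x_i/Q_i(z_i),\qquad \eta=u_i/\xi.\tag{5}$$
Now $(\xi,z_i)$ are coordinates along $C_i^\circ$. Blow up its point $z_i=\beta_i$ to create $C_j$. Then $(\xi,\eta)$ are coordinates along $C_j^\circ$. Next create $C_{i+1},\dots,C_{j-1}$ by blowing up nodes as prescribed by $\Delta$.

Set $y_i=\xi\eta$ and $y_j=\eta$. Set $y_h=y_gy_{g'}$ when $C_h$ is born at $C_g\cap C_{g'}$. For $i<h<j$, the monomial $y_h$ is divisible by $\xi\eta$. It is a coordinate on $C_h$ with pole at $p_h$ and zero at $p_{h+1}$, and it vanishes on $C_{h+1},\dots,C_j$.

With $y_{i-1}=\xi$ and $y_{j+1}=1/\xi$, induction on the number of blowups gives
$$y_{h-1}y_{h+1}=y_h^{\kappa_h},\qquad(\kappa_i,\dots,\kappa_j)=(r_i,k_{i+1},\dots,k_{j-1},l_j).$$

Compare this with (2), whose $i$-th equation reads $\xi w_{i+1}=u_i^{r_i}$. For $i<h\le j$, the quotient $w_h/y_h$ is a Laurent monomial in the $Q_g(z_g)$ with $i<g<h$. Likewise, $x_j/\xi$ is a Laurent monomial in the $Q_g(z_g)$ with $i<g<j$.

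Since $Q_g(0)\ne0$, induction on $h$ shows that each inner $z_h$ is a nonzero constant multiple of $y_h$ on $C_h$, and vanishes on $C_{h+1},\dots,C_j$. It also shows that
$$x_j=\xi\,\varepsilon_1(\xi,\eta),\qquad w_j=\eta\,\varepsilon_2(\xi,\eta),\qquad \varepsilon_1,\varepsilon_2\in\mathbb C^*+\xi\,\mathbb C[\eta][[\xi]].\tag{6}$$
The rational functions $\varepsilon_1,\varepsilon_2$ depend only on $\Delta$ and the inner $Q_h$, and not on the marking. They equal $1$ if $j=i+1$.

Finally, blow up the roots of $Q_h(z_h)$ on $C_h$ for $i<h<j$. By (6), $(x_j,z_j)$ are coordinates along $C_j^\circ$. This completes the induction.

**Proof of Theorem A(1).** We follow the feathers through the construction. A feather through the centre $z_i=\beta_i$ has, inductively, local equation $u_i=0$. After the blowup it meets $C_j$ at $z_j=\alpha_j$, with local equation $w_j=0$.

If $Q_j(\alpha_j)=0$, a new feather is born on it. Otherwise it passes through the centre creating the next outer curve exactly when $\alpha_j=\beta_j$. Thus $\mu$ is admissible if and only if no feather is born on another feather.

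Assume that $\mu$ is admissible. Then every feather meets $D$. So does every other curve, since horizontal curves meet $C_{-1}$ and irreducible fibres meet $C_0$. Choose positive integers $b_n,b_{n-1},\dots,b_{-1}$, increasing so rapidly that $\sum b_iC_i$ is positive on each $C_i$. This divisor is ample by the Nakai–Moishezon criterion. So the complement of $D$ is a smooth Gizatullin surface with zigzag $a$.

The functions $z_i$ form a coordinate system of this completion. Indeed, suppose that some coordinate system agrees with ours through index $i$, including the values $\alpha_h$ for $h\le i$. By construction it has the same $Q_i$ and $\beta_i$. By Proposition 3 it has the same $P_i$, and hence the same $w_{i+1}$. A translation makes it agree at index $i+1$. Lemma 1 now identifies the surface with $V(\Delta,Q,\mu)$.

Conversely, any standard completion is obtained from its own datum by this construction, because the centres are the same. Its marking is admissible, since by §3 no feather is born on a feather. ∎

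## 5. The moves

Let $X$ have datum $(\Delta,Q,\mu)$, and let $X'$ be its shift by $f\in z\,\mathbb C[z]$. By Lemma 2 there is a unique normalization with
$$z_i'=z_i\ \text{ on }C_i\qquad(1\le i\le n).\tag{7}$$
The degenerate fibre has not changed. So $\Delta$, $Q$ and $\beta$ are unchanged, and only the outer $\alpha_i$ can change.

This defines an action of the additive group $z\,\mathbb C[z]$ on $M$, the *left moves*. The *right moves* are their conjugates by reversal.

To compute a left move, start with $(x_1',z_1')=(x_1,z_1+f(x_1))$. Apply (5) and (6) to pass from $(x_i',z_i')$ to $(x_j',w_j')$. Then (7) gives
$$\alpha_j'=\alpha_j-(w_j'-w_j)|_{x_j=0},\qquad z_j'=w_j'+\alpha_j'.\tag{8}$$

For outer $i$ let $R_i=\mathbb C[z_i][[x_i]]$. For consecutive outer $i<j$, formulas (5) and (6) give $R_i\subset R_j=\mathbb C[\eta][[\xi]]$. We say that the shift has *depth* $\nu\ge1$ at $i$ if
$$x_i'\in x_i(1+x_i^\nu R_i),\qquad z_i'\in z_i+g(z_i)x_i^\nu+x_i^{\nu+1}R_i$$
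for some polynomial $g$, possibly zero.

**Lemma 4.** In this situation,
$$x_j'\in x_j(1+x_j^\nu R_j),\qquad w_j'\in w_j+\gamma\, g(\beta_i)Q_i(\beta_i)^\nu x_j^{\nu-1}+x_j^\nu R_j,$$
where $\gamma\ne0$ depends only on $\Delta,Q,i,\nu$. In particular:

- if $\nu\ge2$, then $\alpha_j'=\alpha_j$ and the shift has depth $\nu-1$ at $j$;
- if $\nu=1$, then $\alpha_j'=\alpha_j-\gamma g(\beta_i)Q_i(\beta_i)$ and the shift has depth $1$ at $j$.

*Proof.* We have $x_i=\xi Q_i(z_i)$ and $z_i=\beta_i+\xi\eta$. Hence $Q_i(z_i')-Q_i(z_i)\in Q_i(z_i)\xi^\nu R_j$. By (5),
$$\xi'\in\xi(1+\xi^\nu R_j),\qquad \eta'\in\eta+g(\beta_i)Q_i(\beta_i)^\nu\xi^{\nu-1}+\xi^\nu R_j.$$
Each $\varepsilon_t$ in (6) is constant modulo $\xi$. Therefore $\varepsilon_t(\xi',\eta')\equiv\varepsilon_t(\xi,\eta)$ modulo $\xi^\nu$. Now apply (6) and (8). ∎

Every shift has depth $1$ at the vertex $1$, and hence at every outer vertex. The computation above uses only substitutions, inversion of series congruent to $1$ modulo $\xi$, and the fixed change of variables (6) and its inverse. So $\alpha'$ depends polynomially on $\alpha$, $\beta$ and the coefficients of $f$.

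If $z^{m+1}$ divides $f$, Lemma 4 shows that $\alpha'=\alpha$. The left moves therefore form an algebraic action of $z\,\mathbb C[z]/(z^{m+1})\cong\mathbb G_a^m$. The same holds for the right moves.

**Proof of Theorem A(2).** Moves, coordinate changes and reversal preserve the surface.

Conversely, let $X$ and $X'$ be standard completions of one surface, each with a coordinate system. Connect them by (F2). Carry the coordinate system of $X$ along the sequence, using (7) at shifts and Proposition 3(b) at reversions. The resulting datum on $X'$ is obtained from that of $X$ by moves and possibly a reversal. It differs from the given datum of $X'$ by a coordinate change.

It remains to bound the number of moves. We use the standard argument for groups generated by connected algebraic groups. Let $G_0,G_1,\dots$ be the two groups of moves, taken alternately. Let $Z_t$ be the closure in $M$ of $G_t\cdots G_0\mu$.

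The $Z_t$ are irreducible and increasing. If $Z_t=Z_{t+1}$, this set is stable under both groups. Since $\dim M=2m$, the set $Z_{2m}$ is the closure of the whole orbit of $\mu$.

If $\mu'$ lies in this orbit, then $G_{2m}\cdots G_0\mu$ and $G_{2m}\cdots G_0\mu'$ are dense constructible subsets of the same irreducible variety. They meet, so $4m+1$ moves suffice. ∎

**Proof of Theorem A(3).** Call $\beta$ *good* if $Q_i(\beta_i)\ne0$ for all outer $i<n$. Define good $\alpha$ symmetrically. A marking is admissible if either half is good.

Let $o_0<\dots<o_m$ be the outer vertices, and suppose that $\beta$ is good. Apply Lemma 4 repeatedly to $f=tz^\nu$, where $1\le\nu\le m$. This move fixes $\alpha_{o_1},\dots,\alpha_{o_{\nu-1}}$ and adds a nonzero multiple of $t$ to $\alpha_{o_\nu}$. So left moves can give $\alpha$ any value. Symmetrically, if $\alpha$ is good, right moves can give $\beta$ any value.

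Hence all markings with a good half lie in one orbit. This orbit contains a dense open set, so it is dense and open. By (4) and part (2), it consists exactly of the markings whose surface has a $(-1)$-completion. ∎

The normal form in §1 follows by translating so that all $Q_i(0)\ne0$, and taking $\mu=0$.

## 6. Proof of Theorem B

We use two elementary facts.

First, a nonzero integer sequence with $\omega_{i-1}+\omega_{i+1}=a_i\omega_i$ has at most one zero term. Indeed, since $a_i\ge2$, the numbers $|\omega_i|$ increase strictly away from a zero. Equivalently, any two of the characters $\lambda_i$ of the two-dimensional torus in (3) are independent.

Second, between two consecutive but non-adjacent outer vertices there is an inner vertex with $k_i=1$, namely the last one created. We call such a vertex an *inner ear*. Every vertex with $k_i=1$ has $d_i\ge1$.

**Necessity.** By Theorem A(2) we may use any standard completion. Take an equivariant one, by (F1). The action permutes its coordinate systems. So, after translations, the $z_i$ are homogeneous, with weights $\omega_i$ that satisfy $\omega_{i-1}+\omega_{i+1}=a_i\omega_i$ and are not all zero.

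Choose $s$ such that $\omega_i\ne0$ for all $i\in\{1,\dots,n\}\setminus\{s\}$. For these $i$, invariance forces $\alpha_i=\beta_i=0$ and $Q_i=z^{d_i}$. Thus $d_i=0$ for inner $i\ne s$, and $d_i\le1$ for outer $i\neq s$. In particular, $s$ is the only possible inner ear.

Suppose that $d_i>0$ for some $i\notin\{1,s,n\}$. By symmetry we may assume $i<s$. Then $i$ is outer, and there is no inner vertex before it. So $k_1=1$ and $d_1\ge1$, and the pair $(1,i)$ violates admissibility.

If $s$ is inner and $d_1d_n>0$, the pair $(1,n)$ violates admissibility.

**Sufficiency.** For $n=1$ the surface is $z_0z_2=P_1(z_1)$, which has a ℂ\*-action. If $n\ge2$ and $s$ is outer, there is no inner ear, and so no inner vertex. The surface is then special, and (F3) applies.

If $s$ is inner, we may assume $d_1=0$ after reversal. Then $Q_i=1$ for all outer $i<n$. So every $\beta$ is good, and the surface does not depend on $\mu$. Translate so that $Q_n\in\{1,z\}$, and take $\mu=0$. Then $P_i=z^{a_i}$ for $i\ne s$. Equations (2) are homogeneous for the weights determined by $\omega_s=0$ and $\omega_{s+1}=1$.

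**The assertion on zigzags.** We may assume $n\ge2$. The triangulation with all vertices outer has $k=(1,2,\dots,2,1)$, so it gives a type for every $a$. It satisfies the criterion exactly when $a=(2^\sigma,b,2^\tau)$. Assume that $a$ has this form, put $c=\sigma+1$, and consider any other type.

Suppose that both neighbours of an inner ear have $k\le2$. Removing the ear leaves two adjacent vertices that each lie in only one triangle. This forces $k=(2,1,2)$. If moreover $c=2$, the criterion holds. In all remaining cases, every inner ear is $c-1$ or $c+1$.

By symmetry, let $c-1$ be an inner ear. Then $\sigma\ge2$. Remove $c-1,c-2,\dots,1$ in turn, using that $k_i\le2$ at these vertices. This shows that $c$ is joined to all of $*,1,\dots,c-1$. Hence
$$l_c=\sigma,\qquad d_{c-1}=1,\qquad d_1=\dots=d_{c-2}=0.$$

If $c+1$ is also an inner ear, then $b\ge\sigma+\tau\ge\sigma+2$, and the criterion fails. Otherwise $k_c=\sigma+\min(\tau,1)$, and this type exists whenever $b\ge k_c$. For it the criterion requires $s=c-1$, and it holds exactly when $b\le\sigma+1$.

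So a type violating the criterion exists exactly when $\sigma$ or $\tau$ lies in $[2,b-2]$. ∎

## 7. Proof of Theorem C

Let $n=2q+1$, and let all vertices be outer. Put
$$Q_2=Q_{n-1}=z-7,\qquad Q_{q+1}=1,\qquad Q_i=z\ \text{ otherwise}.$$
The zigzag is $(2,3^{q-1},2,3^{q-1},2)$. Let $N\subset M$ be defined by
$$\beta_1=\alpha_2=0,\qquad\beta_2=3,\qquad\beta_3=\dots=\beta_q=0,$$
together with the reversed conditions
$$\alpha_n=\beta_{n-1}=0,\qquad\alpha_{n-1}=3,\qquad\alpha_{n-2}=\dots=\alpha_{q+2}=0.$$

**Claim.** On $N$, a left move changes only $\alpha_3$.

Formulas (5) and (6) here read
$$x_{i+1}=x_i/Q_i(z_i),\qquad w_{i+1}=(z_i-\beta_i)/x_{i+1}.$$
Let $t$ be the linear coefficient of $f$. Below, $O(x_i^\nu)$ denotes an element of $x_i^\nu R_i$.

*Vertex 2.* We have $z_1=x_2z_2$ and $x_1=x_2^2z_2$. Thus $z_1'=\theta z_1$, where $\theta=1+tx_2+O(x_2^3)$. It follows that $x_2'=x_2/\theta$ and $w_2'=\theta^2z_2$. So $\alpha_2'=0$.

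*Vertex 3.* We have $w_3=(z_2^2-10z_2+21)/x_2$. Therefore
$$\begin{aligned}w_3'&=(\theta^5z_2^2-10\theta^3z_2+21\theta)/x_2\\&=w_3-24t+5t(z_2-3)^2+10t^2x_2z_2(z_2-3)+O(x_2^2).\end{aligned}$$
Both $x_2$ and $z_2-3$ lie in $x_3R_3$. Hence $\alpha_3'=\alpha_3+24t$. Together with Lemma 4, this gives
$$z_3'=z_3+O(x_3^2),\qquad x_3'=x_3(1+O(x_3)).\tag{9}$$

*Vertices $4,\dots,q+1$.* For $3\le i\le q$ we have
$$x_{i+1}=x_i/z_i,\qquad w_{i+1}=z_i^2/x_i,\qquad x_i=x_{i+1}^2w_{i+1}.$$
Suppose that $x_i'/x_i=1+O(x_i^{\kappa})$ and $z_i'=z_i+O(x_i^{\nu})$. Then $x_i'/x_i=1+O(x_{i+1}^{2\kappa})$ and $z_i'/z_i=1+O(x_{i+1}^{2\nu-1})$. So $\alpha_{i+1}$ is unchanged, and the shift has depth $\min(2\kappa,2\nu-1)$ at $i+1$.

Starting from (9), we obtain depths $2,3,5,9,\dots$ at the vertices $4,5,6,7,\dots$. The depth at $q+1$ is $2^{q-3}+1$, which is at least $q+1$ because $q\ge6$.

*The remaining vertices.* By Lemma 4, the depth drops by at most one at each step. It is therefore at least $2$ at each of $q+1,\dots,2q$. So none of $\alpha_{q+2},\dots,\alpha_n$ changes. This proves the claim.

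By symmetry, right moves change only $\beta_{n-2}$. Hence $N$ is stable under all moves. On $N$ we have $Q_1(\beta_1)=0$, so $N$ does not meet the dense orbit. By Theorem A(3), none of its surfaces has a $(-1)$-completion.

Now fix $\alpha_3=\beta_{n-2}=1$ and $\alpha_{q+1}=0$. Let the parameters
$$(\alpha_4,\dots,\alpha_q,\ \beta_{q+1}-\alpha_{q+1},\ \beta_{q+2},\dots,\beta_{n-3})\tag{10}$$
range over $(\mathbb C^*)^{2q-5}$. Then $\alpha_h\ne\beta_h$ for all $1<h<n$, and $Q_i(\beta_i)$ and $Q_{i+1}(\alpha_{i+1})$ never vanish together. So these markings are admissible and lie in $N$.

Moves fix the parameters (10), and reversal permutes them up to sign. Consider a coordinate change that preserves $Q$ and takes a point of $N$ into $N$. It has $\lambda_2=\lambda_{n-1}=1$, because it fixes $0$ and $3$ at those vertices. By the independence of characters noted in §6, only finitely many $\lambda$ remain. It also has $c_i=0$ whenever $Q_i=z$, so it multiplies each parameter in (10) by the corresponding $\lambda_i$.

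By Theorem A(2), each isomorphism class occurs only finitely often in the family. ∎
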